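# Stable Bright Multi-Solitons of the Fractional Nonlinear Schrödinger Equation: Even Integer Dispersion as the Exception

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study bound states of widely separated solitons in the cubic nonlinear Schrödinger equation with a Riesz derivative of order $\alpha$. Recent computations found isolated windows of $\alpha<4$ in which in-phase pairs are stable. We prove that there are infinitely many such windows and find their asymptotic locations. The windows eventually overlap and fill a punctured neighborhood of $4$. More generally, let $\alpha$ be sufficiently close to an even integer $m\ge4$, or sufficiently large. We show that linearly stable bound states of any prescribed number $N\ge2$ of widely separated solitons then exist if and only if $\alpha$ is not an even integer. Neighbors are in phase when $\sin(\pi\alpha/2)<0$ and out of phase when $\sin(\pi\alpha/2)>0$. As $\alpha\to4$, the number of stable pairs is asymptotic to $(2\pi)^{-1}\log\log(1/|\alpha-4|)$.

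## I. Introduction

Dispersion engineering has made the order of the dispersion an experimental parameter in nonlinear optics. Solitons have been observed with pure quartic dispersion [1], with higher even orders [2], and with a fractional derivative [3]. Beyond second order the tails of the solitons change sign, so several of them can form a stationary bound state.

At order four these states are fragile. Their stability was considered by Buryak and Akhmediev [4]. Parker and Aceves [5] proved that widely separated multi-pulses are all unstable, under spectral hypotheses on the single pulse.

For fractional order, kinks were studied in [6,7], and bright solitons by Decker, Demirkaya, Alexander and Kevrekidis [8]. The last work is the closest to ours. It shows numerically that for $2<\alpha<4$ the soliton has an oscillatory near tail and a power-law far tail. It also finds that two branches of in-phase pairs become stable just before they fold, the first for roughly $3.28<\alpha<3.4$. No stable out-of-phase pair was found, and an effective description of the interaction was left open.

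Our aim is to prove this stabilization and to find how far it extends. The mechanism is as follows. The relative position of two solitons responds to the derivatives of an interaction function $W(r)$, while their relative phase responds to $W$ itself. Differentiation makes a power law small but does not do so for an oscillation. There is therefore a range of separations in which the power law determines the sign of $W$ and the oscillation determines $W'$ and $W''$. This range contains an unbounded number of periods as $\alpha$ tends to an even integer $m\ge4$ or to infinity.

We use the interaction picture of Gorshkov and Ostrovsky [9], reductions of the kind used in [5,10], and Krein signature counting as in [11,12]. No numerical input or spectral hypothesis is needed.

Section II gives the setup and the results. Section III treats the single soliton and the interaction law. Section IV treats existence, stability and dynamics of bound states, and Section V concludes.

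## II. Problem Setup and Main Results

### A. Problem setup

With the normalization of [8], the equation is
$$iu_t=-|D|^\alpha u+2|u|^2u,\qquad x\in\mathbb R,\tag{1}$$
where $|D|^\alpha$ has symbol $|k|^\alpha$. Put $A=1+|D|^\alpha$ and $S=\sin(\pi\alpha/2)$, and let $G=G_\alpha$ be the kernel of $A^{-1}$. Unlabeled norms and inner products are those of $L^2$.

Real standing waves $e^{-it}\phi(x)$ satisfy
$$A\phi=2\phi^3.\tag{2}$$
A perturbation $p+iq$, written $z=(p,q)$, obeys the linearized equation $z_t=\mathcal Lz$, where
$$\mathcal L=\begin{pmatrix}0&-L_0\\L_1&0\end{pmatrix},\qquad L_0=A-2\phi^2,\qquad L_1=A-6\phi^2 .$$
This flow conserves $\mathcal H[z]=\langle L_1p,p\rangle+\langle L_0q,q\rangle$. The symmetry modes span $Z=\operatorname{span}\{(\phi',0),(0,\phi)\}$.

**Definition 1.** The wave is *unstable* if $\mathcal L$ has an eigenvalue with positive real part. It is *linearly stable* if every solution of $z_t=\mathcal Lz$ satisfies
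$$\operatorname{dist}_{H^{\alpha/2}}(z(t),Z)\le C\|z(0)\|_{H^{\alpha/2}}\quad\text{for all }t\in\mathbb R .$$

Linear stability implies spectral stability. As in [8], we call a symmetry-breaking instability of a pair *Type I*, and an instability of its separation *Type II*.

We fix $N\ge2$ and work in one of two regimes.

* **Regime $(m)$**, for $m\in\{4,6,8,\dots\}$. Here $\varepsilon=|\alpha-m|$ is small, and separations are at least a large constant $R$. The symbol $o(1)$ refers to $\varepsilon\to0$, with any separations involved tending to infinity.
* **Regime $(\infty)$.** Here $\alpha$ is large, and separations are at least $R=\alpha^2$. The symbol $o(1)$ refers to $\alpha\to\infty$, uniformly in the separations.

Unless stated otherwise, constants depend only on $N$ and the regime. Let $Q=Q_\alpha$ be the even single soliton constructed in Section III.

**Definition 2.** A *wide $N$-soliton* is a real solution of (2) of the form
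$$\phi=\sum_{i=1}^NU_i+w,\qquad U_i=\sigma_iQ(\cdot-x_i),\qquad \sigma_i=\pm1,$$
with gaps $r_k=x_{k+1}-x_k\ge R$ and $\|w\|_{H^1}\le\delta_0$. Here $\delta_0$ is a small constant, and the centers are fixed by the usual conditions $w\perp U_i'$. Solutions are counted up to translation and overall sign.

### B. Main results

Put $f=2Q^3$ and $W=f*Q=f*f*G$.

**Proposition 1 (interaction law).** *For $0\le j\le3$ and $r\ge R$,*
$$W^{(j)}(r)=g^{(j)}(r)+h^{(j)}(r)+o\big(E(r)+|h^{(j)}(r)|\big),\tag{3}$$
*where*
$$E=\mathcal Ae^{-ar},\qquad g=E\cos(br-\varphi),\qquad h=\mathcal B\,c_\alpha r^{-1-\alpha},\qquad c_\alpha=\Gamma(1+\alpha)S/\pi .$$
*Here $\mathcal A\asymp1/\alpha$ and $\mathcal B\asymp1$ are positive, $a=\sin\vartheta$, $b=\cos\vartheta$, and $0<\vartheta<\pi/2$.*

*In regime $(\infty)$, $\vartheta=\pi/\alpha$. In regime $(m)$, the numbers $\mathcal A,\mathcal B,\varphi,\vartheta$ depend only on $m$, and $\vartheta$ is an odd multiple of $\pi/m$. In particular, $\vartheta=\pi/m$ for $m=4,6$.*

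For $S\ne0$ define
$$\nu(\alpha)=\frac{\cot\vartheta}{2\pi}\,\log\Big(\alpha+\log\frac1{|S|}\Big).$$
This quantity tends to infinity in each regime.

**Theorem 1.** *Let $N\ge2$. Let $\alpha$ be sufficiently close to an even integer $m\ge4$, or sufficiently large.*

*(a) If $\alpha$ is not an even integer, there are at least $(1+o(1))\nu^{N-1}$ linearly stable wide $N$-solitons with $\sigma_k\sigma_{k+1}=-\operatorname{sgn}S$ for all $k$.*

*(b) In that case the number of linearly stable wide pairs is $(1+o(1))\nu$. Every wide pair with $\sigma_1\sigma_2=\operatorname{sgn}S$ is unstable.*

*(c) If $\alpha$ is an even integer, every wide $N$-soliton is unstable.*

For $\alpha=4$, part (c) is the instability result of [5]. We include it to complete the dichotomy. Parts (a) and (b) show that wide out-of-phase pairs are all unstable just below $4$, while just above $4$ they are the only stable ones. For large $\alpha$ that is not an even integer, there are at least $(1+o(1))\alpha\log\alpha/(2\pi^2)$ stable pairs.

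To describe the individual windows near $4$, take $\sigma=1$ for $\alpha<4$ and $\sigma=-1$ for $\alpha>4$. Let $\bar r_n=2\sqrt2\pi n+\text{const}$ be the local maxima of $\sigma g$. Set
$$\varepsilon_n^-=\frac{\mathcal A}{12\sqrt2\,\mathcal B}\,\bar r_n^{\,5}e^{-\bar r_n/\sqrt2},\qquad \varepsilon_n^+=\frac{e^{-\pi/4}}5\,\bar r_n\,\varepsilon_n^- .$$

**Theorem 2.** *Fix $\delta\in(0,1)$, and let $n$ be large and $\varepsilon=|\alpha-4|>0$ small. Consider wide pairs with $\sigma_1\sigma_2=\sigma$ whose gap $r$ satisfies $-\pi/2\le(r-\bar r_n)/\sqrt2<3\pi/2$.*

*There is no such pair if $\varepsilon\ge(1+\delta)\varepsilon_n^+$. If $\varepsilon\le(1-\delta)\varepsilon_n^+$, there are exactly two:*

* *The wider pair has a Type II instability.*
* *The narrower pair has a Type I instability if $\varepsilon\le(1-\delta)\varepsilon_n^-$, and is linearly stable if $\varepsilon\ge(1+\delta)\varepsilon_n^-$.*

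Thus the $n$th window extends from $\varepsilon\asymp n^5e^{-2\pi n}$ to $\varepsilon\asymp n^6e^{-2\pi n}$. Since $\varepsilon_{n+1}^+/\varepsilon_n^-\sim e^{-9\pi/4}\bar r_n/5$, consecutive windows eventually overlap. This expression exceeds one only for separations in the thousands, which is consistent with the isolated windows seen in [8].

## III. Single Soliton Solutions

### A. Existence and spectral gap

For $\alpha=m$, and for all $\alpha$ in regime $(\infty)$, let $Q$ attain
$$I_\alpha=\inf_{u\neq0}\ \langle Au,u\rangle^2/\|u\|_4^4 ,$$
normalized to solve (2). A minimizer exists by concentration-compactness [13], and it lies in every Sobolev space by (2).

Replacing $\hat u$ by the symmetric decreasing rearrangement of $|\hat u|$ does not increase the numerator. By Riesz's inequality it does not decrease $\|u\|_4^4=c\|\hat u*\hat u\|^2$; see [14]. We may therefore take $\hat Q$ nonnegative, even, and nonincreasing in $|k|$. In particular, $\hat f(0)>0$.

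The operator $B=2A^{-1/2}Q^2A^{-1/2}$ is nonnegative. It has the eigenvalues $1$ and $1/3$, with eigenvectors $A^{1/2}Q$ and $A^{1/2}Q'$.

**Lemma 1.** *We have $\operatorname{tr}B<1.662$ and $1/2\le\|Q\|_\infty^2<1$.*

*Proof.* Equation (2) gives $I_\alpha=2\langle AQ,Q\rangle$. Stationarity under dilations gives $\langle|D|^\alpha Q,Q\rangle=\|Q\|^2/(2\alpha-1)$. Hence
$$\operatorname{tr}B=2G(0)\|Q\|^2=\frac{2\alpha-1}{2\alpha}G(0)I_\alpha,\qquad G(0)=\frac1{\alpha\sin(\pi/\alpha)} .$$
Any trial function $u$, dilated so that $\langle|D|^\alpha u,u\rangle=\|u\|^2/(2\alpha-1)$, therefore gives
$$\operatorname{tr}B\le\frac{2}{(2\alpha-1)\sin(\pi/\alpha)}\,\frac{\|u\|^4}{\|u\|_4^4}.$$
A Gaussian (for even $\alpha$) and $\sin x/x$ yield, respectively, the bounds
$$\frac{2\sqrt\pi\,[(2\alpha-1)(\alpha-1)!!]^{1/\alpha}}{(2\alpha-1)\sin(\pi/\alpha)},\qquad \frac{3\pi}{(2\alpha-1)\sin(\pi/\alpha)}\Big(\frac{2\alpha-1}{\alpha+1}\Big)^{1/\alpha}.$$
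The first is below $1.54,\ 1.52,\ 1.56,\ 1.61$ at $\alpha=4,6,8,10$. The second is below $1.661$ at $\alpha=12$. With its last factor replaced by $2^{1/\alpha}$, it is decreasing in $\alpha$ and below $1.65$ at $\alpha=14$.

Finally, $\|Q\|_\infty^2\le G(0)\langle AQ,Q\rangle=\frac{\alpha}{2\alpha-1}\operatorname{tr}B<1$. The lower bound follows from $\|Q\|^2\le2\|Q\|_4^4$. ∎

Whenever $\operatorname{tr}B\le1.665$, all other eigenvalues of $B$ are at most $\frac13-\frac1{600}$. The operators associated with $Q$ are $L_0^Q=A^{1/2}(1-B)A^{1/2}$ and $L_1^Q=A^{1/2}(1-3B)A^{1/2}$. Also $\langle L_1^QQ,Q\rangle\le-2\|Q\|^2$. The min-max principle gives the following gap property.

**(G)** *The kernels of $L_0^Q$ and $L_1^Q$ are spanned by $Q$ and $Q'$. The operator $L_1^Q$ has one negative eigenvalue, which is at most $-2$. The rest of both spectra lies in $[1/200,\infty)$.*

For $\alpha=4$, the kernel and index of $L_1^Q$ are stated in [5], while those of $L_0^Q$ are a hypothesis there.

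### B. Tail behavior near an even integer

Let $\eta(r)$ be the supremum of $\|Q^{(j)}Q^{(l)}(\cdot-r')\|_{L^1\cap L^\infty}$ over $r'\ge r$ and $j,l\le3$. In both regimes we shall prove, along with (3), that
$$\eta(r)^2=o\big(E(r)/r+|h'(r)|\big).\tag{4}$$

**The case $\alpha=m$.** The soliton solves $(-1)^{m/2}Q^{(m)}+Q=2Q^3$. The origin is hyperbolic, so $Q$ decays exponentially. Regard this equation as linear, with the integrable coefficient $2Q^2$. By Levinson's theorem [15], it has a fundamental system asymptotic, with derivatives, to $e^{i\zeta x}$, where $\zeta^m=-1$.

Let $\zeta=b+ia$, with $b\ge0$, be the most slowly decaying root that occurs in $Q$. Then $|Q^{(j)}|\le C_je^{-a|x|}$, and $Q$ is not $o(e^{-ax})$.

We claim that $b>0$. Otherwise $\zeta=i$, $m\ge6$, and $Q^{(m)}-Q=-2Q^3$. After a translation and a change of sign, variation of constants gives
$$Q(x)=e^{-x}-2\int_x^\infty\Theta(y-x)Q(y)^3dy,\qquad \Theta(t)=\sum_{j\ge1}\frac{t^{mj-1}}{(mj-1)!}.$$
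Here $\int_0^\infty\Theta e^{-3t}dt=(3^m-1)^{-1}\le1/728$. If $Q>0$ on $(x,\infty)$, then $Q(y)\le e^{-y}$ there, and so $Q(x)\ge e^{-x}-e^{-3x}/364$. Positivity therefore persists down to $x=-\log2$, where $Q>1.9$. This contradicts Lemma 1.

The function $\hat f$ is analytic in $|\operatorname{Im}k|<3a$, and $\hat Q=\hat f/(1+k^m)$. The exact decay rate of $Q$ forces $\hat f(\zeta)\ne0$, and forces $\hat f$ to vanish at the roots with $0<\operatorname{Im}k<a$. Shifting the contour in the inverse transform of $\hat W=\hat f^2/(1+k^m)$ gives, with all derivatives,
$$W_m(r)=\tfrac2m\operatorname{Im}\big(\zeta\hat f(\zeta)^2e^{i\zeta r}\big)+o(e^{-ar}).$$
The leading term defines $g$, with $\mathcal A=\frac2m|\hat f_m(\zeta)|^2$. We set $\mathcal B=\hat f_m(0)^2$.

**The kernel for $\alpha$ near $m$.** The difference $J=G_\alpha-G_m$ is
$$J(x)=\frac1\pi\operatorname{Re}\int_0^\infty e^{ikx}\frac{k^m-k^\alpha}{(1+k^m)(1+k^\alpha)}\,dk ,$$
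so $\|J\|_\infty\le C\varepsilon$. For $x\ge1$, rotate the contour to $\arg k=\pi/(2m)$. No pole is crossed. On this ray the denominator is bounded below, and $|k^m-k^\alpha|\le C\varepsilon(|k|^{m-1/2}+|k|^{m+1/2})$. The fraction thus equals $k^m-k^\alpha+O(\varepsilon|k|^{2m-1})$. Evaluating the Gamma integrals gives
$$J^{(j)}(x)=c_\alpha\,\partial_x^jx^{-1-\alpha}+O(\varepsilon x^{-2m-j}),\qquad |c_\alpha|\asymp\varepsilon.\tag{5}$$

**Continuation of the soliton.** Work in the space of even $C^3$ functions with norm $\max_{j\le3}\sup\langle x\rangle^m|u^{(j)}|$. By (5), convolution with $J$ has norm $O(\varepsilon)$ there. The map $u\mapsto u-6G_m*(Q_m^2u)$ is a compact perturbation of the identity, and it is injective by (G).

The contraction principle therefore gives a solution of $Q_\alpha=2G_\alpha*Q_\alpha^3$ within $O(\varepsilon)$ of $Q_m$. This is our $Q$ in regime $(m)$. By continuity $\operatorname{tr}B\le1.665$, so (G) still holds.

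Since $|Q^{(j)}|\le C(e^{-a|x|}+\varepsilon\langle x\rangle^{-m})$, we have $\eta(r)\le C(re^{-ar}+\varepsilon r^{-m})$. This proves (4).

**The interaction.** Put $F_\alpha=f_\alpha*f_\alpha$. With three derivatives, $F_\alpha=O(\langle x\rangle^{-3m})$ and $F_\alpha-F_m=O(\varepsilon\langle x\rangle^{-3m})$. Write
$$W_\alpha-W_m=(F_\alpha-F_m)*G_m+F_\alpha*J .$$
The first term is $O(\varepsilon r^{-3m})$ with three derivatives.

In the second term, split $J$ by a cutoff into a compactly supported part and a smooth part. For the former, put the derivatives on $F_\alpha$, which again gives $O(\varepsilon r^{-3m})$. For the latter, put them on $J$. The region $|y|>r/2$ in the argument of $F_\alpha$ contributes $O(\varepsilon r^{-3m})$. By (5) and dominated convergence, the region $|y|\le r/2$ contributes $(1+o(1))h^{(j)}(r)$. Since $3m>4+\alpha$, this proves (3) in regime $(m)$.

### C. Tail behavior for large $\alpha$

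**Compactness.** By Lemma 1, $\|Q\|$ and $\|f\|_1$ are bounded, so $0\le\hat Q\le C/(1+|k|^\alpha)$. Since $\hat Q$ is monotone in $|k|$, Helly's theorem makes $\{Q_\alpha\}$ precompact in every Sobolev space as $\alpha\to\infty$.

Any limit is nonzero and satisfies $\hat Q=\hat f\,\mathbf 1_{|k|<1}$. If $[-d,d]$ is the support of $\hat Q$, then $\hat f>0$ exactly on $(-3d,3d)$. Hence $d=1$ and $\hat f(1)>0$. It follows that $\hat f_\alpha(0)$ and $\hat f_\alpha(1)$ are bounded above and below. With $\zeta=e^{i\pi/\alpha}$, we set
$$g(r)=\tfrac2\alpha\hat f_\alpha(1)^2\operatorname{Im}(\zeta e^{i\zeta r}),\qquad \mathcal B=\hat f_\alpha(0)^2 .$$

**The kernel.** Let $\kappa=2\pi/\alpha$ and $x>0$. In $G(x)=\pi^{-1}\operatorname{Re}\int_0^\infty e^{ikx}(1+k^\alpha)^{-1}dk$, move the contour to $[0,i\kappa]\cup(i\kappa+\mathbb R_+)$. Only the pole $\zeta$ is crossed.

On the horizontal part, $|1+k^\alpha|\ge c(1+|k|^\alpha)$, because $\alpha\arg k=2\pi+o(1)$ wherever $\frac12\le|k|^\alpha\le2$. Hence, with three derivatives,
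$$G(x)=\tfrac2\alpha\operatorname{Im}(\zeta e^{i\zeta x})+S\,T(x)+O(e^{-\kappa x}),\qquad T(x)=\frac1\pi\int_0^\kappa\frac{t^\alpha e^{-tx}\,dt}{|1+(it)^\alpha|^2}.\tag{6}$$
We always have $T(x)\le C\,\Gamma(1+\alpha)x^{-1-\alpha}$. The integrand concentrates at $t=\alpha/x$ when $\kappa x\ge\pi\alpha$, so
$$S\,T^{(j)}(x)=(1+o(1))\,c_\alpha\partial_x^jx^{-1-\alpha}\qquad(x\ge\alpha^2/2).\tag{7}$$

**Decay of $Q$.** Put $\rho(x)=e^{-a|x|}+|S|T(|x|)$, so that $|G^{(j)}|\le C\rho$ for $j\le3$. As a positive mixture of exponentials, $\rho$ is decreasing and log-convex in $|x|$. Thus
$$\rho(x)\rho(y)\le2\rho(x+y),\qquad \rho(x-y)\le e^{\kappa|y|}\rho(x).\tag{8}$$
By compactness and (8), there is a fixed $R_0$ for which $u\mapsto G*(2Q^2\mathbf 1_{|y|>R_0}u)$ has norm at most $1/2$ on both $L^\infty$ and $\rho L^\infty$. Also $|G*(f\mathbf 1_{|y|\le R_0})|\le C\rho$. A Neumann series gives $|Q|\le C\rho$, and then $|Q^{(j)}|=|G^{(j)}*f|\le C\rho$. For $F=f*f$, (8) now yields
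$$|F|\le C\rho\,(Q^2*Q^2),\qquad |F|\le C\rho^2,\tag{9}$$
where the family $Q^2*Q^2$ is precompact in $L^1$.

**The interaction.** Let $r\ge\alpha^2$ and $\ell=r^{3/4}$. We have $a\ell\ge3r^{1/4}$ and $\Gamma(\alpha)\ell^{-\alpha}\le r^{-\alpha/4}$. Hence $\rho(r)$ and $\int_{|y|>\ell}\rho$ are $O(r^{-K})$ for every fixed $K$. Also $\rho(r)\le Cr^3(E+|h^{(j)}|)$ for $j\le3$. Terms that are $O(r^{-K}\rho(r))$ for every $K$ are therefore negligible in (3) and (4).

By (8), the overlaps at distance $r$ are at most $Cr\rho(r)$. This proves (4).

Now consider $W^{(j)}(r)=\int F(y)G^{(j)}(r-y)dy$. By (8) and (9), the region $|y|>\ell$ contributes at most $C\rho(r)\int_{|y|>\ell}\rho$, which is negligible. On $|y|\le\ell$ we insert the three terms of (6).

* The remainder contributes $O(e^{-\kappa(r-\ell)})$, which is negligible.
* For the term $ST$, use (7) and $(1-y/r)^{-1-\alpha-j}\le e^{2\alpha|y|/r}$. We have $\rho(y)e^{2\alpha|y|/r}\le1+T(0)e^\alpha\le2$. By (9) and precompactness, the contribution is $(1+o(1))h^{(j)}(r)$.
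* For the oscillatory term, (9) and precompactness give
$$\int_{|y|\le\ell}F(y)e^{-i\zeta y}dy=\hat F(1)+o(1)+O\big(|S|T(0)e^{a\ell}\big).$$
Restricting the integral for $T(r)$ to $t\le1/\alpha$ shows that $T(0)\le C(2\pi)^\alpha e^{r/\alpha}T(r)\le e^{2.9r/\alpha}T(r)$. Since $a(r-\ell)\ge3r/\alpha$, the last error contributes $O(e^{-\sqrt r/10}\rho(r))$. What remains is $g^{(j)}(r)+o(E)$.

This completes the proof of Proposition 1 and of (4). ∎

### D. The generalized kernel

Let $\phi$ be any real $H^\alpha$ solution of (2). Since $|G|\le C_\alpha\langle x\rangle^{-2}$, the Neumann series argument applied to $\phi'=G*(6\phi^2\phi')$ gives $\phi'=O(\langle x\rangle^{-2})$. Differentiating $\omega^{1/2}\phi(\omega^{1/\alpha}x)$ at $\omega=1$, we find that $\Lambda_\phi=\phi/2+x\phi'/\alpha$ satisfies
$$L_1\Lambda_\phi=-\phi,\qquad \langle\phi,\Lambda_\phi\rangle=\tfrac12(1-1/\alpha)\|\phi\|^2>0.\tag{10}$$

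Put $\Lambda=\Lambda_Q$, and let $Y$ be the odd solution of $L_0^QY=Q'$. Define
$$\mu_0=\langle Q,\Lambda\rangle,\qquad \mu_1=\langle Q',Y\rangle .$$
By (G), $\Lambda$ and $Y$ are bounded in $H^2$. The identities $Y=A^{-1}(Q'+2Q^2Y)$ and $\Lambda=A^{-1}(6Q^2\Lambda-Q)$ then make them precompact in $L^2$.

Both $\mu_0$ and $\mu_1$ are bounded above and below by positive constants. For $\mu_1$, use $\|Q'\|^4\le\mu_1\langle L_0^QQ',Q'\rangle$ and $L_0^QQ'=4Q^2Q'$.

The operator $\mathcal L^Q$ is nilpotent on the span of $(Q',0),(\Lambda,0),(0,Y),(0,Q)$. This span has the invariant complement $\{p\perp Y,Q;\ q\perp Q',\Lambda\}$, and the associated projections are uniformly bounded. By (G), $\mathcal L^Q$ has a uniformly bounded inverse on the complement. Hence its resolvent is uniformly bounded on a fixed small circle $|\lambda|=d$, whose spectral subspace is exactly this span.

## IV. Multi-Soliton Solutions

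Throughout, $\eta=\eta(\min_k r_k)$, $U=\sum U_i$ and $r_{ij}=x_j-x_i$. We argue along arbitrary sequences in the given regime and pass to subsequences when needed.

**Lemma 2.** *Let $\phi=U+o(1)$ in $L^\infty$. Let $X$ be $L_0$, $L_1$ or $\mathcal L$, and let $X_i$ be the same operator with $\phi$ replaced by $U_i$. Fix a contour away from the essential spectrum on which the resolvents of the $X_i$ are uniformly bounded. Then the resolvent of $X$ is uniformly bounded there. The Riesz projections satisfy $P=\sum P_i+o(1)$, and their ranks add.*

*Proof.* Write $X_i=X_\infty+V_i$, where $X_\infty$ corresponds to $\phi=0$, and let $R_i,R_\infty$ be the resolvents. The symbols of $R_\infty$ form a precompact family in $L^1$. Its kernel is therefore bounded and vanishes at infinity, uniformly. Since $Q^2$ is precompact in $L^2$, $V_jR_\infty V_i\to0$ in Hilbert–Schmidt norm for $i\ne j$. Therefore
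$$(X-\lambda)\Big[R_\infty+\sum_i(R_i-R_\infty)\Big]=1-\sum_{i\ne j}V_jR_\infty V_iR_i+o(1)=1+o(1),$$
and likewise in the opposite order. Integration over the contour gives the formula for $P$. The ranks add because $P_iP_j=o(1)$ for $i\neq j$, by precompactness of the generalized eigenfunctions. ∎

### A. Reduction of the existence problem

**Lemma 3.** *For given signs and centers there is at most one wide $N$-soliton, and it has $\|Aw\|=O(\eta)$. It exists exactly when $N-1$ equations of the form*
$$\sum_{i\le k<j}\sigma_i\sigma_jW'(r_{ij})+O(\eta^2)=0,\qquad k=1,\dots,N-1,\tag{11}$$
*hold. The errors are functions of the gaps whose first two derivatives are also $O(\eta^2)$.*

*Proof.* Put $L^U=A-6U^2$ and $\mathcal R=2U^3-2\sum U_i^3=O(\eta)$. We first solve $A\phi-2\phi^3=\sum\gamma_iU_i'$, that is,
$$L^Uw-\sum\gamma_iU_i'=\mathcal R+6Uw^2+2w^3,\qquad \langle w,U_i'\rangle=0 .$$
By (G) and Lemma 2, the left-hand sides define an operator in $(w,\gamma)$ with uniformly bounded inverse, where $w$ is measured by $\|Aw\|$. The contraction principle gives a solution of size $O(\eta)$, unique in $\|w\|_{H^1}\le\delta_0$. Differentiating the system shows that its first two derivatives in the centers are $O(\eta)$ as well.

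We have $\gamma=0$ exactly when all $\Phi_i=\langle A\phi-2\phi^3,U_i'\rangle$ vanish. Since $L^UU_i'=6(U_i^2-U^2)U_i'=O(\eta)$,
$$\Phi_i=-\langle\mathcal R,U_i'\rangle+O(\eta^2).$$
The integral of a product of four soliton factors is $O(\eta^2)$ unless three of the indices coincide, by the Cauchy–Schwarz inequality. Hence, with two derivatives,
$$\Phi_i=-\sum_{j\ne i}6\int U_i^2U_i'U_j+O(\eta^2)=-\sum_{j\ne i}\sigma_i\sigma_jW'(r_{ij})+O(\eta^2).$$
The identity $\langle A\phi-2\phi^3,\phi'\rangle=0$ gives $\sum\Phi_i=O(\eta)|\Phi|$. So $\Phi_N$ vanishes whenever the others do. Summing over $i\le k$ and using that $W'$ is odd gives (11). ∎

### B. Reduction of the stability problem

Define symmetric $N\times N$ matrices $K_0,K_1$ by
$$\theta\cdot K_0\theta=\sum_{i<j}\sigma_i\sigma_jW(r_{ij})(\theta_i-\theta_j)^2,\qquad y\cdot K_1y=-\sum_{i<j}\sigma_i\sigma_jW''(r_{ij})(y_i-y_j)^2 .$$

**Lemma 4.** *Let $\phi$ be a wide $N$-soliton.*

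*(i) Each of $L_0,L_1$ has $N$ eigenvalues of size $o(1)$. On the corresponding spectral subspaces, their forms have matrices $K_0+O(\eta^2)$ and $K_1+O(\eta^2)$ in suitable bases. The remaining spectra are positive, except for $N$ negative eigenvalues of $L_1$.*

*(ii) Suppose that $s\to0^+$, $\eta^2=o(s)$ and $K_0,K_1=O(s)$. Then $\mathcal L$ has an invariant subspace with coordinates $y,\beta,v,\theta\in\mathbb R^N$ on which, up to $o(1)$, $\mathcal L/\sqrt s$ generates*
$$\dot y=-v,\qquad \mu_1\dot v=K_1y/s,\qquad \dot\theta=-\beta,\qquad \mu_0\dot\beta=-K_0\theta/s,\tag{12}$$
*and $\mathcal H/s$ equals $y\cdot K_1y/s+\mu_1|v|^2+\theta\cdot K_0\theta/s-\mu_0|\beta|^2$.*

*Proof.* The functions $L_0U_i=2(U_i^2-\phi^2)U_i$ and $L_1U_i'=6(U_i^2-\phi^2)U_i'$ are $O(\eta)$. For $i\ne j$, the rule for products of four factors gives
$$\langle L_0U_i,U_j\rangle=-\sigma_i\sigma_jW(r_{ij})+O(\eta^2),\qquad \langle L_1U_i',U_j'\rangle=\sigma_i\sigma_jW''(r_{ij})+O(\eta^2).$$
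Since $L_0\phi=L_1\phi'=0$ and $w=O(\eta)$, the row sums of these two matrices are $O(\eta^2)$. The matrices therefore equal $K_0$ and $K_1$ up to $O(\eta^2)$.

Let $P$ be the Riesz projection for a small circle around zero, for any of the three operators $X$. If $Xe=O(\eta)$, then Lemma 2 and Cauchy's formula give $(1-P)e=O(\eta)$. Projecting $U_i$ or $U_i'$ thus changes the matrices above by $O(\eta^2)$. Together with (G) and Lemma 2, this proves (i).

For (ii), take $X=\mathcal L$. The projection $P$ is real. It commutes with $(p,q)\mapsto(p,-q)$ and is symmetric with respect to $\mathcal H$, because the circle is invariant under $\lambda\mapsto-\lambda$. Define $\Lambda_i,Y_i$ from $\Lambda,Y$ in the same way as $U_i$ from $Q$. The range of $P$ has the basis
$$P(U_i',0),\quad P(\Lambda_i,0),\quad P(0,Y_i),\quad P(0,U_i),$$
which gives coordinates $p=(y,\beta)$ and $q=(v,\theta)$.

We have $L_1\Lambda_i=-U_i+o(1)$ and $L_0Y_i=U_i'+o(1)$. Hence the forms of $L_1$ and $L_0$, and the pairing $\langle p,q\rangle$, have matrices
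$$H_1=\begin{pmatrix}K_1+O(\eta^2)&O(\eta)\\O(\eta)&-\mu_0+o(1)\end{pmatrix},\qquad H_0=\begin{pmatrix}\mu_1+o(1)&O(\eta)\\O(\eta)&K_0+O(\eta^2)\end{pmatrix},$$
$$M=\begin{pmatrix}\mu_1+o(1)&O(\eta)\\o(1)&\mu_0+o(1)\end{pmatrix}.$$
On this subspace the flow is exactly $M\dot q=H_1p$, $M^T\dot p=-H_0q$. Replacing $(\beta,v)$ by $\sqrt s(\beta,v)$ and using the time $\sqrt s\,t$ gives (ii). ∎

The next lemma controls the rest of the spectrum. Write $n(\cdot)$ for the number of negative eigenvalues.

**Lemma 5.** *Suppose that $L_0$ and $L_1$ have one-dimensional kernels, $n(L_0)=N-1$ and $n(L_1)=N$. Suppose also that $\mathcal H$ is negative definite on a real $\mathcal L$-invariant subspace $\mathcal V$ of dimension $2N-2$. Then $\phi$ is linearly stable.*

*Proof.* By (10), $e_0=(\Lambda_\phi,0)$ satisfies $\mathcal H[e_0]<0$. Its $\mathcal H$-orthogonal complement is $\{p\perp\phi\}$, which contains the range of $\mathcal L$. Definiteness implies $\mathcal L\mathcal V=\mathcal V$, so $\mathcal V$ lies in this complement.

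Decompose $z=z_0+z_-+z_+$ orthogonally with respect to $\mathcal H$, with $z_0\in\mathbb Re_0$ and $z_-\in\mathcal V$. These two parts account for all $2N-1$ negative directions. Hence $\mathcal H[z_+]\ge0$, with equality only for $z_+\in Z$. The form
$$\mathcal K[z]=\mathcal H[z]-2\mathcal H[z_-]-2\mathcal H[z_0]\tag{13}$$
is thus nonnegative with kernel $Z$. It is a compact perturbation of $\langle Az,z\rangle$, so it is equivalent to $\operatorname{dist}_{H^{\alpha/2}}(z,Z)^2$.

Each term in (13) is conserved. Indeed, $z_-$ itself solves the linearized equation, and $z_0$ is determined by the conserved quantity $\langle p,\phi\rangle$. ∎

The subspace $\mathcal V$ will come from (12). Suppose $K_1/s\to0$, and $K_0/s$ tends to a matrix that is negative definite on $\mathbf 1^\perp$, where $\mathbf 1=(1,\dots,1)$. The nonzero eigenvalues of the limit of (12) then have the spectral subspace
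$$\{y=v=0,\ \ \theta,\beta\perp\mathbf 1\}.\tag{14}$$
It has dimension $2N-2$, and the limiting form is negative definite on it. Continuity of spectral projections gives $\mathcal V$.

### C. Two-soliton bifurcation and stability

Let $N=2$, $\sigma=\sigma_1\sigma_2$ and $r=r_1$. For a suitable phase $\chi=br+\text{const}$,
$$\sigma g=E\cos(\chi-\vartheta),\quad \sigma g'=-E\sin\chi,\quad \sigma g''=-E\cos(\chi+\vartheta),\quad \sigma g'''=E\sin(\chi+2\vartheta).\tag{15}$$
By (3), (4) and (11), pairs correspond to the roots of
$$-E\sin\chi+\sigma h'+o(E+|h'|)=0.\tag{16}$$
At a root, $|h'|\le2E$. Wherever $h'=O(E)$, the quantities $\eta^2$, $h''$ and $h'''$ are $o(E)$. The first two derivatives of the left side of (16) are then $\sigma g''+o(E)$ and $\sigma g'''+o(E)$.

**Proposition 2.** *Fix $c>0$. A wide pair has eigenvalues $\pm\lambda_{\rm I}$ if $|W(r)|\ge cE(r)$, and $\pm\lambda_{\rm II}$ if $|W''(r)|\ge cE(r)$. Their squares are real, and*
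$$\lambda_{\rm I}^2=(2+o(1))\,\sigma W(r)/\mu_0,\qquad \lambda_{\rm II}^2=(2+o(1))\,\sigma W''(r)/\mu_1 .\tag{17}$$
*If both $\sigma W$ and $\sigma W''$ are at most $-cE$, the pair is linearly stable.*

*Proof.* Center the pair at the origin. By uniqueness it is invariant under $u(x)\mapsto\sigma u(-x)$. The proof of Lemma 4(ii) can therefore be carried out in each parity sector, with a separate scale $s$.

In the sector of $\phi$ we have $y_1=-y_2$ and $\theta_1=\theta_2$. There $K_0=0$ and $K_1=-2\sigma W''$, and we take $s=|W''|$. In the opposite sector, $K_1=0$ and $K_0=2\sigma W$, and we take $s=|W|$.

In each sector the two nonzero eigenvalues of (12) are simple. They stay on their axis under the perturbation, because the spectrum is symmetric about both axes. This gives (17).

If both signs are negative, Lemma 4(i) and the exact zero modes $\phi,\phi'$ give $n(L_0)=1$, $n(L_1)=2$ and simple kernels. The opposite sector supplies $\mathcal V$, as in (14). Lemma 5 applies. ∎

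The factor $\sigma$ in (17) accounts, at large separation, for the reflection $\lambda^2\mapsto-\lambda^2$ between in-phase and out-of-phase pairs observed in [8].

**Proof of Theorem 2.** Here $a=b=1/\sqrt2$, $|c_\alpha|\sim12\varepsilon$ and $\chi=(r-\bar r_n)/\sqrt2$. If $\varepsilon\ge1/\bar r_n$, then $|h'|/E\to\infty$ and there is no root. Otherwise $\bar r_n^{\,\alpha-4}\to1$, and (16) becomes
$$e^{-\chi}\sin\chi=\frac{e^{-\pi/4}}{\sqrt2}\,\frac{\varepsilon}{\varepsilon_n^+}\,(1+o(1))+o(1).$$
When $\varepsilon/\varepsilon_n^+$ is bounded, the errors are small in $C^1$.

On $[-\pi/2,3\pi/2]$ the left side attains its maximum $e^{-\pi/4}/\sqrt2$ at $\chi=\pi/4$. This gives the stated numbers of roots. When there are two, they are simple and stay away from $\pi/4$. The wider has $\sigma W''\ge cE$, and the narrower has $\sigma W''\le-cE$.

At the narrower root,
$$\frac{\sigma W}{E(\bar r_n)}=e^{-\chi}\cos(\chi-\pi/4)-\frac{1+o(1)}{\sqrt2}\,\frac{\varepsilon}{\varepsilon_n^-}+o(1).$$
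The first term is at most $1/\sqrt2$, its value at $\chi=0$. Thus $\sigma W\le-cE$ when $\varepsilon\ge(1+\delta)\varepsilon_n^-$. If $\varepsilon\le(1-\delta)\varepsilon_n^-$, then $\chi\to0$ and $\sigma W\ge cE$. Proposition 2 completes the proof. ∎

**The stable range of separations.** Return to either regime, with $S\neq0$. For $r\ge R$, the logarithmic derivatives of $|h|/E$ and $|h'|/E$ are $a-(1+\alpha)/r$ and $a-(2+\alpha)/r$. Both are at least $a/2$, and both ratios tend to zero at $r=R$. There are therefore unique points $r_-<r_+$ in $(R,\infty)$ with
$$|h(r_-)|=bE(r_-),\qquad |h'(r_+)|=bE(r_+).$$

The number $\xi=r_-/\alpha$ tends to infinity. By Stirling's formula,
$$\xi\asymp ar_-=(1+\alpha)\log\xi+\log(1/|S|)+O(\alpha).$$
It follows that $\log\xi\sim\log(\alpha+\log(1/|S|))$ and $ar_-\ge(1+o(1))\alpha\log\xi$. Moreover,
$$\int_{r_-}^{r_+}\Big(a-\frac{1+\alpha}r\Big)dr=\log\frac{r_+}{1+\alpha},$$
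so $a(r_+-r_-)\sim\log\xi$. In particular $\alpha(r_+-r_-)/r_-$ is bounded. We conclude that
$$\frac{b(r_+-r_-)}{2\pi}\sim\nu,\qquad \frac{r_+}{r_-}\to1,\qquad h(r_+)\asymp h(r_-).\tag{18}$$

Put $\Delta=a^{-1}\sqrt{\log\xi}$ and $\mathcal I=[r_-+\Delta,\,r_+-\Delta]$. This interval contains $(1+o(1))\nu$ periods of $\sin\chi$. On it,
$$h'=o(E),\qquad E=o(|h|),\qquad E(r_+)=o(E).\tag{19}$$

**Proof of Theorem 1(b).** We first show that a pair with $\sigma h\ge-bE/2$ is unstable. If $|h|/E\to\infty$, then $\sigma W\ge E$. If $|h|/E$ stays bounded, then $h'=o(E)$, and (16) gives $\chi\to0$ or $\pi$ modulo $2\pi$. By (15), either $\sigma W\ge(b/2+o(1))E$ or $\sigma W''=(b+o(1))E$. In every case (17) gives a positive eigenvalue.

This covers all pairs with $\sigma=\operatorname{sgn}S$, and all pairs with $r\le r_--\Delta$. There is no pair with $r\ge r_++\Delta$, since $|h'|/E\to\infty$ there.

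Now let $\sigma=-\operatorname{sgn}S$. In $\mathcal I$, equation (16) has exactly two roots per period. The root near $\chi=\pi$ has $\sigma W''\sim bE$ and is unstable. The root near $\chi=0$ has $\sigma W''\sim-bE$ and $\sigma W\sim-|h|$, so it is linearly stable.

Two intervals of length $2\Delta$ remain. By (15), $|g''|+|g'''|\ge cE$. Rolle's theorem then bounds the number of roots per period. These intervals contain $O(\Delta)=o(\nu)$ pairs. ∎

### D. Bound states of $N$ solitons

**Proof of Theorem 1(a).** Take $\sigma_k\sigma_{k+1}=\sigma=-\operatorname{sgn}S$. For each $k$, choose an interval in $\mathcal I$ on which $\chi$ runs through $[-\pi/4,\pi/4]$ modulo $2\pi$, and let $r_k$ vary in it. There are $(1+o(1))\nu^{N-1}$ such choices.

*Existence.* For $j\ge i+2$ we have $r_{ij}\ge2r_-\ge r_+$. So $W'(r_{ij})$ and $W''(r_{ij})$ are $O(E(r_+))$. By (4) and (18),
$$\eta^2=o(|h'(r_-)|)=o(E(r_+)).$$
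By (19), the $k$th equation in (11) therefore reads $E(r_k)\,[-\sin\chi(r_k)+o(1)]=0$. The Poincaré–Miranda theorem gives a solution in each box of gaps. It satisfies $\chi(r_k)\to0$ modulo $2\pi$. Different boxes give different solutions.

*The position matrix.* The same estimates give
$$y\cdot K_1y=(b+o(1))\sum_kE(r_k)(y_{k+1}-y_k)^2 .\tag{20}$$

*The phase matrix.* For all $i<j$ we have $W(r_{ij})=(1+o(1))h(r_{ij})$. Neighbors contribute $-(1+o(1))|h(r_k)|(\theta_{k+1}-\theta_k)^2$.

If $j-i=l\ge2$, then $r_{ij}/r_k\to l$, and so $|h(r_{ij})|\le l^{-4}|h(r_k)|$ for every $k$. Also
$$(\theta_i-\theta_j)^2\le l\sum_{i\le k<j}(\theta_{k+1}-\theta_k)^2,$$
and each $k$ occurs in at most $l$ such pairs. Since $\sum_{l\ge2}l^{-2}<2/3$,
$$\theta\cdot K_0\theta\le-\tfrac14\sum_k|h(r_k)|(\theta_{k+1}-\theta_k)^2 .\tag{21}$$

*Stability.* On $\mathbf 1^\perp$, the forms (20) and (21) dominate the $O(\eta^2)$ errors in Lemma 4(i). The one remaining small eigenvalue of each operator is its exact zero mode. Thus $n(L_1)=N$, $n(L_0)=N-1$, and both kernels are simple.

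Take $s=|h(r_-)|$. By (18)–(21), $K_1/s\to0$, while $K_0/s$ is bounded and uniformly negative definite on $\mathbf 1^\perp$. So (14) provides $\mathcal V$, and Lemma 5 gives linear stability. ∎

**Proof of Theorem 1(c).** Now $h=0$. Take $s=E(\min_kr_k)$. Then $\eta^2$ and all interactions between non-neighbors are $o(s)$, and (11) gives $g'(r_k)=o(s)$ for each $k$.

Since $g''+2ag'+g=0$, the matrices $K_0/s$ and $K_1/s$ have the same limit $\bar K$ along a subsequence. This limit is nonzero, because $|g|=(b+o(1))s$ at the smallest gap. The limit of (12) is
$$\mu_1\ddot y=-\bar Ky,\qquad \mu_0\ddot\theta=\bar K\theta .$$
A nonzero eigenvalue of $\bar K$, of either sign, makes one of these equations unstable. By Lemma 4(ii), $\mathcal L$ has an eigenvalue with positive real part. ∎

### E. Longer term dynamics

The phase modes have negative energy, so the stable states above are not constrained minimizers. Their linear stability nevertheless controls the nonlinear flow well beyond the time $\log(1/\delta)$ on which an exponential instability acts.

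**Proposition 3.** *Let $\phi$ be one of the stable states constructed above. There are $c,C>0$, depending on $\phi$, with the following property. If $\delta=\|u(0)-\phi\|_{H^{\alpha/2}}$ is small, the solution of (1) satisfies*
$$\inf_{\gamma,x_0}\|u(t)-e^{i\gamma}\phi(\cdot-x_0)\|_{H^{\alpha/2}}\le C\delta\qquad\text{for }|t|\le c/\delta .$$

*Proof.* The solution is global, since $H^{\alpha/2}$ is an algebra and mass and energy bound its norm. In this proof $\|z\|$ denotes the $H^{\alpha/2}$ norm.

While $u$ is near the orbit, write $u=e^{-it+i\gamma(t)}(\phi+z)(x-x_0(t))$, with $z\perp Z$ in $L^2$. Differentiating the orthogonality conditions gives $|\dot\gamma|+|\dot x_0|\le C\|z\|$. Hence $z_t=\mathcal Lz+O(\|z\|^2)$ in $H^{-\alpha/2}$, modulo $Z$.

We estimate the three terms of (13).

* Conservation of $\langle Au,u\rangle-\|u\|_4^4$ gives $|\mathcal H[z]|\le C(\delta^2+\|z\|^3)$.
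* Conservation of mass gives $\|z_0\|\le C(\delta+\|z\|^2)$.
* The map $z\mapsto z_-$ commutes with $\mathcal L$, annihilates $Z$, and is given by pairings with $H^\alpha$ functions. So $\dot z_-=\mathcal Lz_-+O(\|z\|^2)$, and $\frac d{dt}\mathcal H[z_-]=O(\|z\|^3)$.

Let $d(t)=\sup_{|\tau|\le t}\|z(\tau)\|$. Coercivity of $\mathcal K$ gives $d(t)^2\le C\delta^2+C(1+t)d(t)^3$. The claim follows by continuity. ∎

## V. Conclusions and Future Challenges

We have proved that the stabilization observed in [8] occurs on infinitely many branches, for any number of solitons, and for both relative signs. Near every even order $m\ge4$, and at all large orders, stable widely separated bound states exist except at the even integers themselves, where the power-law tail vanishes.

The results are asymptotic. We have not estimated the sizes of the neighborhoods or the threshold for large $\alpha$. The evidence for the particular window $3.28<\alpha<3.4$ remains the computation in [8]. It would be interesting to find the smallest $\alpha_*$ such that stable pairs exist for every $\alpha>\alpha_*$ that is not an even integer. The evolution beyond times of order $1/\delta$, when the phase modes may exchange energy with radiation, also remains open.
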